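\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\res}{\mathrm{restricted}}
\newcommand{\F}{F^p_{\alpha,w}}
\newcommand{\Lm}{L^p_{\alpha}(\mu)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Absolutely summing Carleson embeddings]{Absolutely summing Carleson embeddings on weighted Fock spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, He and Wang that describes the $r$-summing embeddings $I_d:\F\to\Lm$ of Fock spaces with $A_\infty$-type weights. The proof averages over the translates of one lattice. Its tools are the sub-mean value property, the inequalities of H\"older, Minkowski and Khinchine, and the monotonicity of the $r$-summing norms. It covers all $p,r\geq1$ and all $w\in A^{\res}_\infty$, whereas the original theorem assumes $p>1$, and also $w\in A^{\res}_p$ when $p<2$.
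\end{abstract}
\maketitle

\section{Introduction}

The $r$-summing Carleson embeddings are now known for several scales of analytic function spaces. The Hardy spaces were treated by Lef\`evre and Rodr\'iguez-Piazza \cite{LR}, the Bergman spaces by He, Jreis, Lef\`evre and Lou \cite{HJLL}, and the weighted Fock spaces by Chen, He and Wang \cite{CHW}. The aim of this note is to prove the last of these results by a direct and elementary argument.

Let us fix the setting. By a weight we mean a locally integrable function $w\geq0$ on $\C$, and we put $w(G):=\int_Gw\,dA$, where $dA$ is area measure. For $\alpha>0$, $p\geq1$ and a positive Borel measure $\mu$ on $\C$, the space $\Lm$ is given by the norm
$$\|f\|_{\Lm}:=\left(\int_\C|f(z)|^pe^{-\frac{p\alpha}{2}|z|^2}d\mu(z)\right)^{1/p}.$$
The entire functions in $L^p_\alpha(w\,dA)$ form the weighted Fock space $\F$. The case $w\equiv1$ is the subject of \cite{Zh}.

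Let $D(z,t)$ be the open disk with center $z$ and radius $t$, let $Q_t(z)$ be the axis-parallel square with center $z$ and side $t$, and let $q'$ be the exponent conjugate to $q$. Following Isralowitz \cite{Is}, for $1<q<\infty$ we write $w\in A^{\res}_q$ if $w>0$ almost everywhere and, for some $t>0$,
\begin{equation}\label{Aq}
\sup_{z\in\C}\left(\frac1{t^2}\int_{Q_t(z)}w\,dA\right)
\left(\frac1{t^2}\int_{Q_t(z)}w^{-q'/q}\,dA\right)^{q/q'}<\infty.
\end{equation}
Cascante, F\`abrega and Pel\'aez \cite{CFP} added the class $A^{\res}_1$, for which the second factor is replaced by $1/\operatorname{ess\,inf}_{Q_t(z)}w$, and the union $A^{\res}_\infty$ of all these classes. Since $A^{\res}_1\subset A^{\res}_2$, every $w\in A^{\res}_\infty$ satisfies \eqref{Aq} for some $q>1$. They proved for such weights that the embedding $I_d:\F\to\Lm$ is bounded exactly when the function
$$\widehat\mu_w(z):=\frac{\mu(D(z,1))}{w(D(z,1))},\quad z\in\C,$$
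is bounded. Summability of the embedding corresponds to integrability of this function.

\begin{definition}
Let $X,Y$ be Banach spaces and $1\leq r<\infty$. For a finite family $\{x_j\}$ in $X$, put
$$\omega_r(\{x_j\}):=\sup_{\xi\in B_{X^*}}\Big(\sum_j|\xi(x_j)|^r\Big)^{1/r}.$$
A linear map $T:X\to Y$ is $r$-summing if $\big(\sum_j\|Tx_j\|^r\big)^{1/r}\leq C\omega_r(\{x_j\})$ for some constant $C$ and all finite families. The best $C$ is denoted by $\pi_r(T)$.
\end{definition}

We set $\pi_r(I_d)=\infty$ if $I_d$ is not $r$-summing, which includes the case $\F\not\subset\Lm$. The result to be proved reads as follows.

\begin{theorem}\label{main}
Let $\alpha>0$, $1\leq p,r<\infty$, $w\in A^{\res}_\infty$, and let $\mu$ be a positive Borel measure on $\C$. Put
$$s:=\begin{cases}
2,&1\leq p<2,\\
p',&p\geq2\ \text{and}\ 1\leq r\leq p',\\
r,&p\geq2\ \text{and}\ p'\leq r\leq p,\\
p,&p\geq2\ \text{and}\ r\geq p.
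\end{cases}$$
Then $I_d:\F\to\Lm$ is $r$-summing if and only if $\widehat\mu_w\in L^{s/p}(\C,dA)$, and
$$\pi_r(I_d)\asymp\left(\int_\C\widehat\mu_w(z)^{s/p}\,dA(z)\right)^{1/s}$$
with constants independent of $\mu$. In particular, $\pi_r(I_d)$ is comparable to $\pi_2(I_d)$ in the first case, to $\pi_1(I_d)$ in the second, and to $\pi_p(I_d)$ in the fourth.
\end{theorem}

This is \cite[Theorem 1.2]{CHW}, with two hypotheses removed: there $p>1$, and $w\in A^{\res}_p$ is required when $p<2$. For $1<p<2$, the proof in \cite{CHW} identifies the dual of $\F$ by means of the Fock projection, and then uses cotype, a change of measure, Ky Fan's lemma and the Berezin transform. For $p\geq2$, it combines the known summing norms of diagonal operators with two theorems on block diagonal operators from \cite{HJLL,LR}.

Later work has developed other routes in related settings. Hu and Wang \cite{HW} characterized the $r$-summing positive Toeplitz operators on Fock spaces for all $p\geq1$. For $p\leq2$ they use Grothendieck's theorem and interpolation of injective tensor products. Fan, He, Wang and Zeng \cite{FHWZ} completed Garling's classification \cite{Ga} of $r$-summing diagonal operators and carried it over to embeddings of Bergman spaces, for all source and target exponents. They use two transference principles, one for block diagonal operators and one based on randomization. Xu and Dong \cite{XD} announce a reduction to diagonal operators for Fock and generalized Fock spaces, including $p=1$, by a lattice coloring and a Neumann series. We have had access only to the abstract of \cite{XD}.

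Our argument needs neither a transference theorem nor the classification of diagonal operators. The disks $D(a,1)$ with $a\in u+2\Z^2$ are disjoint, and so the sub-mean value property and Minkowski's inequality give at once
\begin{equation}\label{key}
\|f\|_{\Lm}\lesssim\int_{[0,2)^2}\Big(\sum_{a\in u+2\Z^2}\mu(D(a,1))\,|f(a)|^pe^{-\frac{p\alpha}{2}|a|^2}\Big)^{1/p}dA(u)
\end{equation}
for entire $f$. Each disk now contributes a single value of $f$ instead of a space of analytic functions, so there are no blocks to estimate. The average over $u$ also turns lattice sums into the integral of Theorem \ref{main}, so no discretization lemma is needed. For the lower bounds we test $I_d$ on kernels and on their random sums. These are paired with abstract functionals, and the dual of $\F$ is never identified.

Averaging over translates of a lattice is a familiar device. What we have not seen before is its use, through \eqref{key}, in place of the block diagonal step. The other ingredients are known, and we prove the forms that we need. The weight estimates of Section \ref{pre} are versions of results in \cite{CFP,Is}. Testing embeddings on random sums of kernels goes back to Luecking \cite{Lu}, and was applied to summing norms in \cite{LR,HJLL,CHW}. Our lower bound for $p<2$ is essentially the argument of \cite[Section 3.1]{HW}, without Pietsch's domination theorem and the description of the dual. The choices of exponents in Section \ref{proof} are the classical ones for diagonal operators on $l^p$; see \cite{Ga} and \cite[Proposition 4.1]{LR}.

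Section \ref{pre} states the two textbook facts that we quote and proves the weight estimates. Section \ref{proof} contains the proof of Theorem \ref{main}.

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $\alpha,p,r$ and $w$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The unit ball of a Banach space $X$ is $B_X$, the indicator of a set $G$ is $\chi_G$, and $L^s$ stands for $L^s(\C,dA)$. For a function $g$ on $\C$ and a countable set $E\subset\C$, $\|g\|_{l^q(E)}$ is the $l^q$ norm of $\{g(a)\}_{a\in E}$.

\section{Preliminaries}\label{pre}

\subsection{Absolutely summing operators}

The first fact that we quote is a consequence of H\"older's inequality \cite[Theorem 2.8]{DJT}:
\begin{equation}\label{mono}
\pi_{r_2}(T)\leq\pi_{r_1}(T),\quad 1\leq r_1\leq r_2<\infty.
\end{equation}
The second is Khinchine's inequality \cite[1.10]{DJT}. Let $E$ be a finite set, and let $\E$ denote the average over all signs $\eps\in\{-1,1\}^E$. For $1\leq m<\infty$ and complex numbers $x_a$,
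\begin{equation}\label{Kh}
\Big(\E\Big|\sum_{a\in E}\eps_ax_a\Big|^m\Big)^{1/m}\asymp\Big(\sum_{a\in E}|x_a|^2\Big)^{1/2},
\end{equation}
with constants depending only on $m$.

\subsection{Estimates involving weights}

From now on $\alpha>0$, $p\geq1$ and $w\in A^{\res}_\infty$ are fixed. We abbreviate
$$W(a):=w(D(a,1)),\qquad\tilde f(z):=f(z)e^{-\frac\alpha2|z|^2}.$$
If $f$ is entire and $a\in\C$, then $|\tilde f(z)|e^{\frac\alpha2|z-a|^2}$ is the modulus of the entire function $f(z)e^{-\alpha\bar az+\frac\alpha2|a|^2}$, and its positive powers are subharmonic. Hence, for fixed $\gamma,\rho>0$,
\begin{equation}\label{mean}
|\tilde f(a)|^\gamma\lesssim\int_{D(a,\rho)}|\tilde f|^\gamma\,dA.
\end{equation}

The weight enters the proof only through the next lemma.

\begin{lemma}\label{weight}
For all $a\in\C$ and all entire functions $f$,
\begin{enumerate}[(1)]
\item $\displaystyle\int_\C e^{-\frac\alpha2|z-a|^2}w(z)\,dA(z)\lesssim W(a)$;
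\item $\displaystyle W(a)|\tilde f(a)|^p\lesssim\int_{D(a,1)}|\tilde f|^pw\,dA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $q>1$ and $t>0$ as in \eqref{Aq}, and put $V(z):=w(Q_t(z))$ and $\rho:=\min\{1,t/4\}$. By H\"older's inequality and \eqref{Aq}, every measurable $g\geq0$ satisfies
\begin{equation}\label{Hol}
V(z)\Big(\int_{Q_t(z)}g\,dA\Big)^q\lesssim\int_{Q_t(z)}g^qw\,dA.
\end{equation}
If $|z-a|\leq\rho$, then $D(a,\rho)\subset Q_t(z)$, and the choice $g=\chi_{D(a,\rho)}$ gives
$$V(z)\lesssim w(D(a,\rho))\leq\min\{V(a),W(a)\}.$$
Thus $V\lesssim W$. Moving along a segment in steps of length at most $\rho$, we also find $M\geq1$ such that $V(a+\nu)\leq M^{1+|\nu|}V(a)$ for all $a,\nu\in\C$. Now tile the plane by the squares $Q_t(a+\nu)$, $\nu\in t\Z^2$. On such a square $|\nu|^2\leq2|z-a|^2+2t^2$, so
$$W(a)\lesssim\int_\C e^{-\frac\alpha2|z-a|^2}w(z)\,dA(z)
\lesssim V(a)\sum_{\nu\in t\Z^2}e^{-\frac\alpha4|\nu|^2}M^{1+|\nu|}\lesssim V(a)\lesssim W(a).$$
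This proves (1) and shows that $V\asymp W$. For (2), apply \eqref{Hol} with $z=a$ and $g=|\tilde f|^{p/q}\chi_{D(a,\rho)}$, and bound its left side from below by \eqref{mean} with $\gamma=p/q$.
\end{proof}

For $u\in\C$, let $\Lambda_u:=u+2\Z^2$. We call a set \emph{admissible} if it is a finite subset of some $\Lambda_u$. The open unit disks centered at the points of $\Lambda_u$ are disjoint. Define the normalized kernels
$$k_a(z):=W(a)^{-1/p}e^{\alpha\bar az-\frac\alpha2|a|^2},\qquad\text{so that}\qquad
|\tilde k_a(z)|=W(a)^{-1/p}e^{-\frac\alpha2|z-a|^2}.$$
They belong to $\F$ by Lemma \ref{weight}(1). For $f\in\F$ and $\xi\in(\F)^*$, define two functions on $\C$ by
$$Sf(a):=W(a)^{1/p}\tilde f(a),\qquad R\xi(a):=\xi(k_a).$$

\begin{lemma}\label{SR}
For every admissible set $E$,
$$\|Sf\|_{l^p(E)}\lesssim\|f\|_{\F}\qquad\text{and}\qquad\|R\xi\|_{l^{p'}(E)}\lesssim\|\xi\|.$$
\end{lemma}

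\begin{proof}
The first estimate is Lemma \ref{weight}(2), summed over disjoint disks. For the second, note that $\sum_{a\in E}e^{-\frac\alpha2|z-a|^2}\lesssim1$ uniformly in $z$ and $E$. Hence, for any scalars $c_a$, H\"older's inequality gives
$$\Big|\sum_{a\in E}c_a\tilde k_a(z)\Big|^p\lesssim\sum_{a\in E}\frac{|c_a|^p}{W(a)}e^{-\frac\alpha2|z-a|^2}.$$
Integrating against $w\,dA$ and using Lemma \ref{weight}(1), we get $\|\sum_ac_ak_a\|_{\F}\lesssim\|c\|_{l^p(E)}$. Therefore $|\sum_ac_aR\xi(a)|\lesssim\|\xi\|\,\|c\|_{l^p(E)}$ for all $c$, which is the second estimate.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Put $\lambda:=\widehat\mu_w^{\,1/p}$ and $\pi_r:=\pi_r(I_d)$. We have to show that $\pi_r\asymp\|\lambda\|_{L^s}$. The formula for $|\tilde k_a|$ gives
\begin{equation}\label{test}
\lambda(a)^p\lesssim\int_{D(a,1)}|\tilde k_a|^p\,d\mu,\quad a\in\C.
\end{equation}
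If $\mu(D(a,1/2))=\infty$ for some $a$, then $\lambda=\infty$ on $D(a,1/2)$ and $k_a\notin\Lm$, so both $\|\lambda\|_{L^s}$ and $\pi_r$ are infinite. We may thus assume that $\mu$ is finite on bounded sets. Then $\mu$ is $\sigma$-finite, and $\lambda$ is finite and lower semicontinuous. In proving a lower bound for $\pi_r$, we may also assume that $\pi_r<\infty$.

Two lemmas serve for all values of $p$. The first reduces both bounds to finite sums.

\begin{lemma}\label{average}
Let $1\leq r,\sigma<\infty$.
\begin{enumerate}[(1)]
\item Suppose that for all admissible $E$ and all finite families $\{f_j\}$ in $\F$,
$$\Big(\sum_j\|\lambda\,Sf_j\|_{l^p(E)}^r\Big)^{1/r}\lesssim\|\lambda\|_{l^\sigma(E)}\,\omega_r(\{f_j\}).$$
Then $\pi_r\lesssim\|\lambda\|_{L^\sigma}$.
\item Suppose that $\|\lambda\|_{l^\sigma(E)}\lesssim\pi_r$ for all admissible $E$. Then $\|\lambda\|_{L^\sigma}\lesssim\pi_r$.
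\end{enumerate}
\end{lemma}

\begin{proof}
By monotone convergence, each hypothesis remains true with $\Lambda_u$ in place of $E$. Let $Q:=[0,2)^2$. For every Borel function $g\geq0$,
\begin{equation}\label{unfold}
\int_\C g\,dA=\int_Q\sum_{a\in\Lambda_u}g(a)\,dA(u).
\end{equation}
Taking $g=\lambda^\sigma$ proves (2). For (1), let $f\in\F$. By \eqref{mean} and \eqref{unfold},
$$|\tilde f(z)|\lesssim\int_{D(z,1)}|\tilde f|\,dA=\int_Q\sum_{a\in\Lambda_u}|\tilde f(a)|\chi_{D(a,1)}(z)\,dA(u).$$
Take $L^p(\mu)$ norms in $z$ and apply Minkowski's integral inequality. The disks in the sum are disjoint and $\mu(D(a,1))|\tilde f(a)|^p=|\lambda(a)Sf(a)|^p$, so we obtain \eqref{key} in the form
$$\|f\|_{\Lm}\lesssim\int_Q\|\lambda\,Sf\|_{l^p(\Lambda_u)}\,dA(u).$$
Minkowski's inequality in $l^r$ and the hypothesis now yield
$$\Big(\sum_j\|f_j\|_{\Lm}^r\Big)^{1/r}\lesssim\omega_r(\{f_j\})\int_Q\|\lambda\|_{l^\sigma(\Lambda_u)}\,dA(u).$$
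The last integral is at most $4\|\lambda\|_{L^\sigma}$, by H\"older's inequality and \eqref{unfold}.
\end{proof}

The second lemma applies random signs, first to point evaluations and then to kernels.

\begin{lemma}\label{signs}
Let $E$ be admissible and let $c:E\to[0,\infty)$.
\begin{enumerate}[(1)]
\item For every finite family $\{f_j\}$ in $\F$,
$$\sum_j\|c\,Sf_j\|_{l^2(E)}\lesssim\|c\|_{l^{p'}(E)}\,\omega_1(\{f_j\}).$$
\item If $r\geq1$ and $\pi_r<\infty$, then
$$\|c\lambda\|_{l^p(E)}\lesssim\pi_r\sup_{\|\xi\|\leq1}\|c\,R\xi\|_{l^2(E)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{SR} and H\"older's inequality, each of the functionals $\xi_\eps(f):=\sum_{a\in E}\eps_ac(a)Sf(a)$ has norm $\lesssim\|c\|_{l^{p'}(E)}$. So \eqref{Kh} gives
$$\sum_j\|c\,Sf_j\|_{l^2(E)}\lesssim\E\sum_j|\xi_\eps(f_j)|\lesssim\|c\|_{l^{p'}(E)}\,\omega_1(\{f_j\}).$$

(2) Let $f_\eps:=\sum_{a\in E}\eps_ac(a)k_a$. Since $c(a)k_a=\E(\eps_af_\eps)$, we have $|c(a)\tilde k_a|^p\leq\E|\tilde f_\eps|^p$ pointwise. Integrate this over $D(a,1)$ against $\mu$, use \eqref{test}, and sum over the disjoint disks to get
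$$\|c\lambda\|_{l^p(E)}^p\lesssim\E\|f_\eps\|_{\Lm}^p.$$
Put $m:=\max\{p,r\}$ and apply the definition of $\pi_m$ to the finite family $\{f_\eps\}$. Then
$$\|c\lambda\|_{l^p(E)}\lesssim\big(\E\|f_\eps\|_{\Lm}^m\big)^{1/m}\leq\pi_m\sup_{\|\xi\|\leq1}\big(\E|\xi(f_\eps)|^m\big)^{1/m},$$
and the claim follows from \eqref{mono} and \eqref{Kh}.
\end{proof}

In the rest of the proof $E$ is an arbitrary admissible set, and $\|\cdot\|_q$ is short for $\|\cdot\|_{l^q(E)}$.

\subsection{The case $1\leq p<2$}

Define $\tau$ by $1/p=1/\tau+1/2$, so that $1/2=1/\tau+1/p'$. Factor $\lambda=bc$, where $b:=\lambda^{2/\tau}$ and $c:=\lambda^{2/p'}$ (with $c\equiv1$ if $p=1$). Then
$$\|b\|_\tau=\|\lambda\|_2^{2/p-1},\qquad\|b\|_\tau\|c\|_{p'}=\|\lambda\|_2,\qquad\|b\lambda\|_p=\|\lambda\|_2^{2/p}.$$
H\"older's inequality and Lemma \ref{signs}(1) give
$$\sum_j\|\lambda\,Sf_j\|_p\leq\|b\|_\tau\sum_j\|c\,Sf_j\|_2\lesssim\|\lambda\|_2\,\omega_1(\{f_j\}).$$
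In the other direction, Lemma \ref{signs}(2) applied to $b$, H\"older's inequality and Lemma \ref{SR} give
$$\|\lambda\|_2^{2/p}=\|b\lambda\|_p\lesssim\pi_r\|b\|_\tau\sup_{\|\xi\|\leq1}\|R\xi\|_{p'}\lesssim\pi_r\|\lambda\|_2^{2/p-1}.$$
As $\|\lambda\|_2$ is finite, this means that $\|\lambda\|_2\lesssim\pi_r$. By Lemma \ref{average} and \eqref{mono},
$$\|\lambda\|_{L^2}\lesssim\pi_r\leq\pi_1\lesssim\|\lambda\|_{L^2},\quad r\geq1.$$

\subsection{The case $p\geq2$}

Here $p'\leq2\leq p$. We prove four estimates. Each follows from Lemma \ref{average} and the inequality displayed with it.

\begin{enumerate}[(a)]
\item \emph{$\pi_1\lesssim\|\lambda\|_{L^{p'}}$.} By Lemma \ref{signs}(1) with $c=\lambda$,
$$\sum_j\|\lambda\,Sf_j\|_p\leq\sum_j\|\lambda\,Sf_j\|_2\lesssim\|\lambda\|_{p'}\,\omega_1(\{f_j\}).$$

\item \emph{$\pi_r\lesssim\|\lambda\|_{L^r}$ for $1\leq r\leq p$.} The functionals $f\mapsto Sf(a)$ are uniformly bounded by Lemma \ref{SR}, so
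$$\sum_j\|\lambda\,Sf_j\|_p^r\leq\sum_{a\in E}\lambda(a)^r\sum_j|Sf_j(a)|^r\lesssim\|\lambda\|_r^r\,\omega_r(\{f_j\})^r.$$

\item \emph{$\|\lambda\|_{L^p}\lesssim\pi_r$ for $r\geq1$.} By Lemma \ref{signs}(2) with $c\equiv1$ and Lemma \ref{SR},
$$\|\lambda\|_p\lesssim\pi_r\sup_{\|\xi\|\leq1}\|R\xi\|_2\leq\pi_r\sup_{\|\xi\|\leq1}\|R\xi\|_{p'}\lesssim\pi_r.$$

\item \emph{$\|\lambda\|_{L^r}\lesssim\pi_r$ for $r\geq p'$.} By \eqref{test}, the definition of $\pi_r$ and Lemma \ref{SR},
$$\|\lambda\|_r\lesssim\Big(\sum_{a\in E}\|k_a\|_{\Lm}^r\Big)^{1/r}\leq\pi_r\sup_{\|\xi\|\leq1}\|R\xi\|_r\leq\pi_r\sup_{\|\xi\|\leq1}\|R\xi\|_{p'}\lesssim\pi_r.$$
\end{enumerate}

Together with \eqref{mono}, these estimates give
\begin{align*}
\|\lambda\|_{L^{p'}}&\lesssim\pi_{p'}\leq\pi_r\leq\pi_1\lesssim\|\lambda\|_{L^{p'}}&&\text{for }1\leq r\leq p',\text{ by (d) and (a)},\\
\|\lambda\|_{L^r}&\lesssim\pi_r\lesssim\|\lambda\|_{L^r}&&\text{for }p'\leq r\leq p,\text{ by (d) and (b)},\\
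\|\lambda\|_{L^p}&\lesssim\pi_r\leq\pi_p\lesssim\|\lambda\|_{L^p}&&\text{for }r\geq p,\text{ by (c) and (b)}.
\end{align*}
Since $\|\lambda\|_{L^s}^s=\int_\C\widehat\mu_w^{\,s/p}\,dA$, Theorem \ref{main} is proved.\qed

\end{document}
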